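\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[A Short Proof for Attractive BEC Systems]{Ground States of Two-Component Attractive Bose-Einstein Condensates: A Short Proof of the Limit Behavior and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guo, Li, Wei and Zeng described the ground states $(u_1,u_2)$ of a trapped two-component attractive condensate in $\R^2$ as the self-attraction of the first component tends to its critical value. Depending on the coupling, $u_2$ either vanishes identically or is close to a small multiple of the spike formed by $u_1$, and in the latter case the ground state is unique. We give a short proof of these results. It rests on varying the energy along the rotations that mix the two components. This decides whether $u_2$ vanishes, gives its mass, and eliminates that mass from the uniqueness argument. No higher order expansion and no local Pohozaev identity is needed, and two of the original hypotheses can be dropped.
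\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A mixture of two Bose-Einstein condensates (BEC), held in planar traps $V_1$ and $V_2$, is modeled by the Gross-Pitaevskii system
\begin{equation}\label{GP}
\begin{cases}
-\Delta u_1+V_1(x)u_1=\mu u_1+au_1^3+\beta u_2^2u_1 &\text{in }\R^2,\\
-\Delta u_2+V_2(x)u_2=\mu u_2+bu_2^3+\beta u_1^2u_2 &\text{in }\R^2.
\end{cases}
\end{equation}
We take $a,b,\beta>0$, so that all interactions are attractive. Let $\h_i=\{f\in H^1(\R^2):\int V_if^2<\infty\}$ and $\mathcal X=\h_1\times\h_2$. Integrals are over $\R^2$ unless indicated. The \emph{ground states} of \eqref{GP} are the nonnegative minimizers of
\begin{equation}\label{e}
e(a,b,\beta):=\inf\Big\{E(u_1,u_2):\ (u_1,u_2)\in\mathcal X,\ \int(u_1^2+u_2^2)=1\Big\},
\end{equation}
where
\[
E(u_1,u_2)=\sum_{i=1}^2\int\big(|\nabla u_i|^2+V_iu_i^2\big)-\frac12\int\big(au_1^4+2\beta u_1^2u_2^2+bu_2^4\big).
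\]

The traps are assumed to be homogeneous: for $i=1,2$,
\begin{equation}\label{V}
\begin{gathered}
0\le V_i\in C^2(\R^2),\qquad \lim_{|x|\to\infty}V_i(x)=\infty,\\
V_i(\tau x)=\tau^{p_i}V_i(x)\ \text{ for all }\tau>0,\ \text{ where }p_i\ge2.
\end{gathered}
\end{equation}
Then $C^{-1}|x|^{p_i}\le V_i\le C|x|^{p_i}$, the first and second derivatives of $V_i$ grow at most polynomially, and $\h_i$ embeds compactly in $L^2\cap L^4$.

Let $w\in H^1(\R^2)$ be the positive radial solution of $-\Delta w+w=w^3$, and put $a^*=\|w\|_2^2$. Apart from standard linear elliptic theory, our proofs use only the following classical facts.
\begin{itemize}
\item[(W1)] The function $w$ is strictly decreasing in $|x|$, it decays exponentially together with its derivatives, and $\|\nabla w\|_2^2=\frac12\|w\|_4^4=a^*$; see \cite{GNN,Kwong,W}.
\item[(W2)] Every $f\in H^1(\R^2)$ satisfies $\|f\|_4^4\le\frac2{a^*}\|\nabla f\|_2^2\|f\|_2^2$. If $f\ge0$ and $\|f\|_2^2=a^*$, equality holds exactly when $f=\tau w(\tau x-y)$ for some $\tau>0$ and $y\in\R^2$; see \cite{W,Kwong}.
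\item[(W3)] The kernel of $-\Delta+1-3w^2$ in $H^1(\R^2)$ is spanned by $\partial_1w$ and $\partial_2w$; see \cite{Kwong,NT}.
\item[(W4)] Every $f\in H^1(\R^2)$ satisfies $\int w^2f^2\le\|f\|_{H^1}^2:=\int(|\nabla f|^2+f^2)$, with equality only for multiples of $w$. This holds because $w$ is a positive null function of $-\Delta+1-w^2$, and hence its ground state.
\end{itemize}

The range in which ground states exist is known; see also \cite{BC}, and \cite{YT} for recent work on the endpoint $\beta=\beta^*$ with displaced traps.

\begin{theoremA}[\cite{GLWZ1}]
Assume \eqref{V} and $0<a,b<a^*$. Then $e(a,b,\beta)$ is attained precisely when $\beta<\beta^*(a,b):=a^*+\sqrt{(a^*-a)(a^*-b)}$.
\end{theoremA}

In \cite{GLWZ2}, Guo, Li, Wei and Zeng proved three theorems on the limit $a\nearrow a^*$ with $b$ fixed. Our aim is to give a much shorter proof of all three. No result of \cite{GLWZ1,GLWZ2,GLW} is used. In particular, the existence half of Theorem A is reproved along the way.

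\subsection{Main results}

Set $H_i(y)=\int V_i(x+y)w^2(x)\,dx>0$. We assume that
\begin{equation}\label{H}
H_1\ \text{ has exactly one global minimum point }y_0.
\end{equation}
Since $H_1(y)\to\infty$ as $|y|\to\infty$, this follows from the hypothesis of \cite{GLWZ2} that $y_0$ is the only critical point of $H_1$. We fix $0<b<a^*$ and consider sequences
\begin{equation}\label{seq}
0<a_k<a^*,\qquad a_k\to a^*,\qquad 0<\beta_k<\beta^*(a_k,b).
\end{equation}
The blow-up scale is
\begin{equation}\label{eps}
\eps_k:=\Big[\frac{2}{p_1H_1(y_0)}\Big(a^*-a_k-\frac{(\beta_k-a^*)_+^2}{a^*-b}\Big)\Big]^{\frac1{2+p_1}}.
\end{equation}
This formula agrees with the scales of both Theorem 1.1 and Theorem 1.2 of \cite{GLWZ2}. In the first regime, both components are present.

\begin{theorem}\label{T1}
Assume \eqref{V}, \eqref{H}, \eqref{seq} and $p_1\le p_2$. Suppose that
\[
\beta_k>a^*\quad\text{and}\quad a^*-a_k=o(\beta_k-a^*),
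\]
and let $(u_{1k},u_{2k})$ be a nonnegative minimizer of $e(a_k,b,\beta_k)$. For large $k$, each $u_{ik}$ attains its maximum at exactly one point $x_{ik}$. Moreover $x_{ik}/\eps_k\to y_0$, and, uniformly in $\R^2$,
\begin{gather}
\sqrt{a^*}\,\eps_ku_{1k}(\eps_kx+x_{1k})\to w(x),\label{lim1}\\
\sqrt{\frac{a^*(a^*-b)}{\beta_k-a^*}}\,\eps_ku_{2k}(\eps_kx+x_{2k})\to w(x).\label{lim2}
\end{gather}
\end{theorem}

This is \cite[Theorem 1.1]{GLWZ2}, without the hypothesis that $y_0$ is non-degenerate. There, $u_{2k}\not\equiv0$ is proved by comparing refined energy bounds, which rely on the higher order spike expansion of \cite{GLW}. The size of $u_{2k}$ is then obtained from the solvability conditions of a linearized system.

We replace both steps by Lemma \ref{L:rot}, which varies the energy along rotations of the $(u_1,u_2)$-plane. The two devices in that lemma are familiar from autonomous systems. Testing each equation with the other component is the usual way to exclude positive solutions \cite{BW,Sirakov}, and perturbing a semi-trivial state in its empty component goes back at least to \cite{AC}. The preliminary blow-up analysis follows the energy method of \cite{GS}. The trial function, the completed square and the idea of identifying the profile of $u_{2k}$ through (W4) are taken from \cite{GLWZ2}.

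The same lemma gives the semi-trivial regime.

\begin{theorem}\label{T2}
Assume \eqref{V}, \eqref{H} and \eqref{seq}. Suppose that
\[
\beta_k<a^*\quad\text{and}\quad a^*-a_k=o(a^*-\beta_k),
\]
and let $(u_{1k},u_{2k})$ be a nonnegative minimizer of $e(a_k,b,\beta_k)$. For large $k$, we have $u_{2k}\equiv0$, and $u_{1k}$ attains its maximum at exactly one point $x_{1k}$. Moreover $x_{1k}/\eps_k\to y_0$, and \eqref{lim1} holds uniformly in $\R^2$.
\end{theorem}

This contains both cases of \cite[Theorem 1.2]{GLWZ2}, including $\beta_k\to\beta_*\in(0,a^*)$. Remark \ref{R} locates the transition between Theorems \ref{T1} and \ref{T2}. The last result concerns uniqueness.

\begin{theorem}\label{T3}
Under the hypotheses of Theorem \ref{T1} or of Theorem \ref{T2}, suppose also that $\det\nabla^2H_1(y_0)\ne0$. Then $e(a_k,b,\beta_k)$ has exactly one nonnegative minimizer for all large $k$.
\end{theorem}

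In the regime of Theorem \ref{T1} this is \cite[Theorem 1.3]{GLWZ2}, without the hypothesis that $H_1(y_0)\ne H_2(y_0)$ when $p_1=p_2$. Like \cite{Grossi,CLL,GLW,GLWZ2}, we study the normalized difference of two solutions, and the computation that removes the translation and dilation modes is that of \cite{GLW,GLWZ2}. The system has one more mode, which changes the amplitude of $u_2$. In \cite{GLWZ2} it is removed by expanding the difference to the next order and evaluating a $3\times3$ determinant. Here the mass of $u_2$ is a separate unknown, and Lemma \ref{L:rot} shows at once that its difference is negligible. We also use two global identities in place of local Pohozaev identities, so no boundary terms occur.

Section 2 finds the limit profiles in all regimes at once. Section 3 determines the mass of the second component and proves Theorems \ref{T1} and \ref{T2}. Section 4 proves Theorem \ref{T3}.

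\section{Limit Behavior of Nonnegative Minimizers: The Profiles}

From now on we assume \eqref{V}, \eqref{H} and \eqref{seq}, and that either $p_1\le p_2$ or $\beta_k\le a^*$ for all $k$. The index $k$ is suppressed. Limits are taken as $k\to\infty$, and $C$ is independent of $k$. Write $p=p_1$, $q=p_2$, $h=H_1(y_0)$, $W=w(\cdot-y_0)$, and
\[
A=a^*-a,\qquad B=a^*-b,\qquad \gamma=\beta-a^*,\qquad t=\gamma_+/B,\qquad D=A-Bt^2.
\]
By \eqref{seq} and \eqref{eps},
\begin{equation}\label{par}
0<D=\tfrac p2h\,\eps^{p+2}\le A\to0,\qquad t\to0,\qquad t\eps^{q-p}\to0.
\end{equation}

We rescale, without translating, by
\[
u(x)=\sqrt{a^*}\,\eps u_1(\eps x),\qquad v(x)=\sqrt{a^*}\,\eps u_2(\eps x),\qquad P_i=\eps^{2+p_i}V_i.
\]
Then \eqref{e} becomes the problem of minimizing $\E(u,v):=a^*\eps^2E(u_1,u_2)$ over the pairs $(u,v)\in\mathcal X$ with $\int(u^2+v^2)=a^*$. Explicitly,
\begin{equation}\label{E}
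\E(u,v)=G(u,v)+\int(P_1u^2+P_2v^2)+\frac1{2a^*}\int\big(Au^4-2\gamma u^2v^2+Bv^4\big),
\end{equation}
where
\[
G(u,v)=\int\big(|\nabla u|^2+|\nabla v|^2\big)-\frac12\int(u^2+v^2)^2.
\]
The function $\rho=\sqrt{u^2+v^2}$ satisfies $|\nabla\rho|^2\le|\nabla u|^2+|\nabla v|^2$, so (W2) gives $G\ge0$ under the constraint. Completing the square, and discarding the mixed term if $\gamma<0$, we get
\begin{equation}\label{low}
\E(u,v)\ge G(u,v)+\int(P_1u^2+P_2v^2)+\frac1{2a^*}\int\big[Du^4+B(v^2-tu^2)^2\big],
\end{equation}
with equality if $v^2=tu^2$. Every term on the right is nonnegative.

For fixed $k$, \eqref{low} bounds a minimizing sequence in $L^4\times L^4$ and then, through $G$, in $\mathcal X$. The compact embedding yields a minimizer, and taking absolute values yields a nonnegative one.

Below, $(u,v)$ is any nonnegative minimizer. Put
\[
s=\frac{\|v\|_2^2}{a^*}=\|u_2\|_2^2\in[0,1],\qquad
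\phi=\begin{cases}v/\sqrt s&\text{if }s>0,\\ 0&\text{if }s=0.\end{cases}
\]
Thus $v=\sqrt s\,\phi$, and $\|\phi\|_2^2=a^*$ if $s>0$. For some $\lambda\in\R$, the Euler-Lagrange equations read
\begin{equation}\label{EL}
\begin{cases}
(-\Delta+P_1+\lambda)u=\frac1{a^*}\big(au^2+\beta s\phi^2\big)u,\\[1mm]
(-\Delta+P_2+\lambda)\phi=\frac1{a^*}\big(\beta u^2+bs\phi^2\big)\phi.
\end{cases}
\end{equation}

\begin{lemma}\label{L:u}
We have $u\to W$ and $v\to0$ in $H^1(\R^2)$. Also $s\to0$ and $\lambda\to1$.
\end{lemma}

\begin{proof}
The pair $(1+t)^{-1/2}(W,\sqrt t\,W)$ is admissible, has $G=0$, and gives equality in \eqref{low}. Hence, by \eqref{par},
\begin{equation}\label{up}
\E(u,v)\le h\eps^{p+2}+tH_2(y_0)\eps^{q+2}+D=\Big[\Big(1+\frac p2\Big)h+o(1)\Big]\eps^{p+2}.
\end{equation}
Comparison with \eqref{low} gives
\[
G(u,v)+\|v^2-tu^2\|_2^2\le C\eps^{p+2},\qquad \int(u^4+V_1u^2)\le C,\qquad \eps^q\int V_2v^2\le C\eps^p.
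\]
So $u$ and $v$ are bounded in $L^4$, hence in $H^1$, and $u$ is bounded in $\h_1$. Splitting the integral at $|x|=1/\eps$, we find
\[
\int v^2\le ta^*+\frac{\sqrt\pi}{\eps}\|v^2-tu^2\|_2+C\eps^q\int V_2v^2\le ta^*+C\eps^{p/2}\to0.
\]
Therefore $s\to0$, and $v\to0$ in $L^4$ by (W2).

Every subsequence has a further subsequence along which $u\to u_0\ge0$ weakly in $\h_1$ and strongly in $L^2\cap L^4$. Then $\|u_0\|_2^2=a^*$. Since $G(u,v)\to0$, (W2) gives
\[
\lim\int\big(|\nabla u|^2+|\nabla v|^2\big)=\frac12\int u_0^4\le\int|\nabla u_0|^2.
\]
By weak lower semicontinuity, $(u,v)\to(u_0,0)$ strongly in $H^1\times H^1$, and equality holds in (W2). Thus $u_0=\tau w(\tau x-y)$. Dividing \eqref{low} and \eqref{up} by $\eps^{p+2}$ and using Fatou's lemma, we obtain
\[
\Big(1+\frac p2\Big)h\ge\int V_1u_0^2+\frac{ph}{4a^*}\int u_0^4=\tau^{-p}H_1(y)+\frac p2h\tau^2\ge\Big(\tau^{-p}+\frac p2\tau^2\Big)h.
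\]
The last bracket has its strict minimum $1+\frac p2$ at $\tau=1$. So $\tau=1$, and $y=y_0$ by \eqref{H}. Hence $u_0=W$, and the whole sequence converges.

Finally, test the first equation of \eqref{EL} with a fixed $0\le\psi\in C_c^\infty$, $\psi\not\equiv0$. This gives $\lambda\int u\psi\to\int(\Delta W+W^3)\psi=\int W\psi$, so $\lambda\to1$.
\end{proof}

\begin{lemma}\label{L:phi}
Along any subsequence on which $s>0$, we have $\beta\to a^*$ and $\phi\to W$ in $H^1(\R^2)$.
\end{lemma}

\begin{proof}
Since $\beta^*(a,b)\to a^*$, we may pass to a further subsequence with $\beta/a^*\to\kappa\in[0,1]$. By Lemma \ref{L:u}, $g:=(\beta u^2+bv^2)/a^*\to\kappa W^2$ in $L^2$. The equation for $\phi$ and (W2) give
\[
\int\big(|\nabla\phi|^2+\lambda\phi^2\big)\le\int g\phi^2\le\|g\|_2\|\phi\|_4^2\le C\|\nabla\phi\|_2.
\]
So $\phi$ is bounded in $H^1$, and we may assume that $\phi\rightharpoonup\phi_0\ge0$ in $H^1$ and $\phi^2\rightharpoonup\phi_0^2$ in $L^2$. The first inequality above and (W4) now yield
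\[
a^*\le\limsup\|\phi\|_{H^1}^2\le\kappa\int W^2\phi_0^2\le\kappa\|\phi_0\|_{H^1}^2\le\kappa\liminf\|\phi\|_{H^1}^2.
\]
It follows that $\kappa=1$, that the convergence is strong, and that $\phi_0$ is a multiple of $W$. As $\|\phi_0\|_2^2=a^*$, we have $\phi_0=W$.
\end{proof}

\begin{lemma}\label{L:reg}
For large $k$,
\begin{equation}\label{decay}
0\le u,\ \phi\le Ce^{-|x|/2}\quad\text{in }\R^2.
\end{equation}
Moreover, $u\to W$ uniformly in $\R^2$. For large $k$ the function $u$ has exactly one maximum point, and this point tends to $y_0$. The same holds for $\phi$ along any subsequence on which $s>0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{L:u} and \ref{L:phi}, the sequence $z=u+\phi$ is precompact in $H^1$, so $z^3$ is precompact in $L^2$. Since $a,b,\beta\le2a^*$ and eventually $\lambda\ge\frac12$, adding the equations \eqref{EL} gives
\[
-\Delta z+\tfrac12z\le2z^3,\qquad\text{and hence}\qquad 0\le z\le\big(-\Delta+\tfrac12\big)^{-1}(2z^3).
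\]
The right side is precompact in $H^2(\R^2)$, which embeds in the continuous functions vanishing at infinity. So there are $M$ and $R$, independent of $k$, such that $z\le M$ everywhere and $2z^2\le\frac14$ for $|x|\ge R$. In that region $z$ is a subsolution of $-\Delta+\frac14$, while $Me^{(R-|x|)/2}$ is a supersolution. The weak maximum principle gives \eqref{decay}.

By \eqref{decay}, $P_1u$ and $P_2\phi$ tend to $0$ in $L^2$. Hence \eqref{EL} gives $\Delta u\to W-W^3=\Delta W$ in $L^2$, and likewise for $\phi$ when $s>0$. The convergence therefore holds in $H^2(\R^2)$, and so both uniformly and in $C^{0,1/2}$. By \eqref{EL} and the Schauder estimates, it also holds in $C^2_{\rm loc}$.

Uniform convergence forces all maximum points to approach $y_0$. Since $\int w^4=2\int w^2$, we have $w(0)>1$, so the Hessian $\nabla^2W(y_0)=\frac12\big(w(0)-w(0)^3\big)I$ is negative definite. Thus, for large $k$, our functions are strictly concave in a fixed ball about $y_0$, and the maximum point is unique.
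\end{proof}

\section{Limit Behavior of Nonnegative Minimizers: The Mass of $u_{2k}$}

It remains to find the number $s$. Given a minimizer $(u,v)$, define
\[
\Gamma(f):=\frac{\beta-a}{a^*}\int u^3f+\int(P_1-P_2)uf .
\]

\begin{lemma}\label{L:rot}
Let $k$ be large. If $s=0$, then $\Gamma(u)\le0$. If $s>0$, then
\begin{equation}\label{rot}
\frac{\beta-b}{a^*}\,s\int u\phi^3=\Gamma(\phi).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{decay}, both $u$ and $\phi$ belong to $\h_1\cap\h_2$. If $s=0$, the pairs $(\sqrt{1-r}\,u,\sqrt r\,u)$, $0\le r\le1$, are admissible, and their energy is smallest at $r=0$. Hence, by \eqref{E},
\[
0\le\frac{d}{dr}\Big|_{r=0}\E\big(\sqrt{1-r}\,u,\sqrt r\,u\big)=\int(P_2-P_1)u^2-\frac{A+\gamma}{a^*}\int u^4=-\Gamma(u).
\]
If $s>0$, test the first equation of \eqref{EL} with $\phi$ and the second with $u$, and subtract. The gradient terms and $\lambda$ cancel, and \eqref{rot} remains.
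\end{proof}

By Lemma \ref{L:reg} and dominated convergence, both for $f=u$ and, when $s>0$, for $f=\phi$,
\begin{equation}\label{Gam}
\Gamma(f)=\big(2+o(1)\big)(A+\gamma)+\big(h+o(1)\big)\eps^{p+2}-\big(H_2(y_0)+o(1)\big)\eps^{q+2}.
\end{equation}
When $s>0$, Lemma \ref{L:phi} gives $\beta-b\to B$ and $\int u\phi^3\to2a^*$, so \eqref{rot} becomes
\begin{equation}\label{mass}
\big(2B+o(1)\big)s=\Gamma(\phi).
\end{equation}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

In both theorems the assertions about $u_{1k}$ are Lemma \ref{L:reg} written in the original variables. Indeed, $x_{1k}/\eps$ is the maximum point of $u$, and the left side of \eqref{lim1} is $u(x+x_{1k}/\eps)$.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Here $\eps^{q+2}\le\eps^{p+2}\le CA=o(\gamma)$, so \eqref{Gam} reads $\Gamma(f)=(2+o(1))\gamma$, which is positive. By Lemma \ref{L:rot}, $s>0$ for all large $k$, and \eqref{mass} then gives $Bs/\gamma\to1$. By Lemma \ref{L:reg}, $u_{2k}$ has exactly one maximum point $x_{2k}$, and $x_{2k}/\eps\to y_0$. The left side of \eqref{lim2} equals $\sqrt{Bs/\gamma}\,\phi(x+x_{2k}/\eps)$, which tends uniformly to $W(x+y_0)=w(x)$.
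\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Suppose that $s>0$ along a subsequence. Here $\gamma<0$ and $\eps^{p+2}\le CA=o(|\gamma|)$, and the last term in \eqref{Gam} is negative. Thus $\Gamma(\phi)\le(2+o(1))\gamma<0$, which contradicts \eqref{mass}. Hence $u_{2k}\equiv0$ for large $k$.
\end{proof}

\begin{remark}\label{R}
The same formulas apply between the two regimes. Let $p\le q$ and $\gamma/A\to\theta\in\R$. Then $D/A\to1$, so \eqref{par} and \eqref{Gam} give $\Gamma(f)/(2A)\to\theta-\theta_*$, where
\[
\theta_*=-1-\frac1p\quad\text{if }p<q,\qquad\quad \theta_*=-1-\frac1p+\frac{H_2(y_0)}{pH_1(y_0)}\quad\text{if }p=q.
\]
If $\theta<\theta_*$, then \eqref{mass} forces $u_{2k}\equiv0$ for large $k$. If $\theta>\theta_*$, then Lemma \ref{L:rot} and \eqref{mass} give $\|u_{2k}\|_2^2=(\theta-\theta_*+o(1))A/B$. We make no claim for $\theta=\theta_*$.
\end{remark}

\section{Uniqueness of Nonnegative Minimizers}

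Translations and dilations supply two more identities.

\begin{lemma}\label{L:poh}
For large $k$, the minimizer satisfies
\begin{align}
\int u^2\nabla V_1+\eps^{q-p}s\int\phi^2\nabla V_2&=0,\label{tr}\\
(2+p)\int V_1u^2+(2+q)\eps^{q-p}s\int V_2\phi^2&=2\eps^{-p-2}\min\E.\label{dil}
\end{align}
\end{lemma}

\begin{proof}
Translating $(u,v)$ changes only the potential energy. Hence the function $y\mapsto\int\big[P_1(x+y)u^2+P_2(x+y)v^2\big]dx$ is smallest at $y=0$. It is differentiable by \eqref{decay}, and \eqref{tr} follows.

Put $K=\E(u,v)-\int(P_1u^2+P_2v^2)$. The admissible pair $(\tau u(\tau x),\tau v(\tau x))$ has energy $\tau^2K+\tau^{-p}\int P_1u^2+\tau^{-q}\int P_2v^2$, which is smallest at $\tau=1$. So $2K=p\int P_1u^2+q\int P_2v^2$, and this is \eqref{dil}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Existence was shown in Section 2. Suppose that along a subsequence there are two different nonnegative minimizers, with data $(u,\phi,\lambda,s)$ and $(\tilde u,\tilde\phi,\tilde\lambda,\tilde s)$. Sections 2 and 3 apply to both. In the regime of Theorem \ref{T1} we have $s,\tilde s>0$, $\beta\to a^*$ and $p\le q$. In the regime of Theorem \ref{T2} we have $s=\tilde s=0$ and $\phi=\tilde\phi=0$. Define
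\begin{gather*}
d=\|u-\tilde u\|_2+\|\phi-\tilde\phi\|_2+|\lambda-\tilde\lambda|+|s-\tilde s|>0,\\
(\xi,\eta,\ell,\sigma)=d^{-1}\big(u-\tilde u,\ \phi-\tilde\phi,\ \lambda-\tilde\lambda,\ s-\tilde s\big),
\end{gather*}
so that
\begin{equation}\label{norm}
\|\xi\|_2+\|\eta\|_2+|\ell|+|\sigma|=1.
\end{equation}
We show that all four terms tend to zero along a subsequence. By \eqref{decay} and the Cauchy-Schwarz inequality, for any fixed function $m$ of polynomial growth and any fixed integers $i,j\ge0$ with $i+j\ge2$,
\begin{equation}\label{lip}
\int m(x)\big(u^i\phi^j-\tilde u^i\tilde\phi^j\big)=O(d).
\end{equation}

\smallskip
\noindent\emph{Step 1. $\sigma\to0$.}
In the regime of Theorem \ref{T2}, $\sigma=0$. Otherwise, subtract the two copies of \eqref{rot}, divide by $d$, and use \eqref{lip}:
\[
\frac{\beta-b}{a^*}\,\sigma\int u\phi^3=O\big(\tilde s+|\beta-a|+\eps^{p+2}+\eps^{q+2}\big)=o(1).
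\]
The coefficient of $\sigma$ tends to $2B>0$, so $\sigma\to0$.

\smallskip
\noindent\emph{Step 2. Passage to the limit.}
Subtracting the two copies of \eqref{EL} gives
\begin{equation}\label{diff}
\begin{cases}
(-\Delta+P_1+\lambda)\xi=\frac a{a^*}\big(u^2+u\tilde u+\tilde u^2\big)\xi-\ell\tilde u+R_1,\\[1mm]
(-\Delta+P_2+\lambda)\eta=\frac\beta{a^*}\big[u^2\eta+(u+\tilde u)\tilde\phi\,\xi\big]-\ell\tilde\phi+R_2,
\end{cases}
\end{equation}
where $R_1=\frac{\beta}{a^*d}(s\phi^2u-\tilde s\tilde\phi^2\tilde u)$ and $R_2=\frac{b}{a^*d}(s\phi^3-\tilde s\tilde\phi^3)$. By \eqref{decay},
\[
|R_1|+|R_2|\le Ce^{-|x|/2}\big(|\sigma|+\tilde s|\xi|+\tilde s|\eta|\big),
\]
so $R_1,R_2\to0$ in $L^2$ by Step 1. Both right sides of \eqref{diff} are bounded by $Ce^{-|x|/2}(1+|\xi|+|\eta|)$. Testing with $\xi$ and $\eta$, we get
\begin{equation}\label{comp}
\|\xi\|_{H^1}^2+\|\eta\|_{H^1}^2\le C\int e^{-|x|/2}\big(|\xi|+|\eta|+\xi^2+\eta^2\big)\le C.
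\end{equation}
Along a subsequence, $(\xi,\eta)\to(\xi_0,\eta_0)$ weakly in $H^1\times H^1$ and strongly in $L^2_{\rm loc}\times L^2_{\rm loc}$, and $\ell\to\ell_0$. The first equation of \eqref{diff} becomes
\[
(-\Delta+1-3W^2)\xi_0=-\ell_0W.
\]
The function $f=\tau W(\tau x)$ solves $-\Delta f+\tau^2f=f^3$. Differentiating at $\tau=1$ gives $(-\Delta+1-3W^2)(W+x\cdot\nabla W)=-2W$. By (W3), there is therefore $c\in\R^2$ with $\xi_0=\frac{\ell_0}2(W+x\cdot\nabla W)+c\cdot\nabla W$. Equivalently,
\begin{equation}\label{xi}
2W\xi_0=\frac{\ell_0}2\operatorname{div}(xW^2)+c\cdot\nabla(W^2).
\end{equation}

\smallskip
\noindent\emph{Step 3. $\ell_0=0$ and $\xi_0=0$.}
Subtract the two copies of \eqref{dil}, and those of \eqref{tr}, and divide by $d$. The right sides cancel. The terms containing $V_2$ are absent in the regime of Theorem \ref{T2}. Otherwise $q\ge p$, and by \eqref{lip} they contribute $O(|\sigma|+\tilde s)=o(1)$. By Lemma \ref{L:reg}, $(u+\tilde u)V_1\to2WV_1$ and $(u+\tilde u)\nabla V_1\to2W\nabla V_1$ in $L^2$. We conclude that
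\[
\int2W\xi_0\,V_1=0,\qquad\int2W\xi_0\,\nabla V_1=0.
\]
Insert \eqref{xi} and integrate by parts. Since $x\cdot\nabla V_1=pV_1$ and $\int W^2\nabla V_1=\nabla H_1(y_0)=0$, the first relation gives $\frac p2h\ell_0=0$. So $\ell_0=0$. The second relation then gives $\nabla^2H_1(y_0)c=0$, so $c=0$ and $\xi_0=0$.

\smallskip
\noindent\emph{Step 4. $\eta_0=0$, and the contradiction.}
In the regime of Theorem \ref{T2}, $\eta=0$. Otherwise, by Step 3, the second equation of \eqref{diff} becomes $(-\Delta+1-W^2)\eta_0=0$ in the limit. By (W4), $\eta_0$ is a multiple of $W$. But $\|\phi\|_2=\|\tilde\phi\|_2$ means that $\int(\phi+\tilde\phi)\eta=0$. Hence $\int W\eta_0=0$, and $\eta_0=0$.

Thus $\xi$ and $\eta$ are bounded in $L^2$ and tend to $0$ in $L^2_{\rm loc}$. The integral in \eqref{comp} therefore tends to $0$, and so do $\|\xi\|_2$ and $\|\eta\|_2$. Since also $\ell\to0$ and $\sigma\to0$, this contradicts \eqref{norm}. \qed

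\end{document}
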